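\documentclass[11pt,letterpaper]{article}
\usepackage[margin=1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm,mathtools,thm-restate}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\PP}{\mathbb{P}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cD}{\mathcal{D}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\cZ}{\mathcal{Z}}
\newcommand{\ff}{\boldsymbol{f}}
\newcommand{\bg}{\boldsymbol{g}}
\newcommand{\hh}{\boldsymbol{h}}
\newcommand{\fm}{\mathfrak{m}}
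\newcommand{\fc}{\mathfrak{c}}
\newcommand{\fp}{\mathfrak{p}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\fx}{\mathfrak{x}}
\newcommand{\T}{\mathrm{T}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Proj}{Proj}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Sing}{Sing}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\gm}{gm}

\title{The singularity of the resultant determines the zero scheme,\\ with applications to tensor eigenvalues}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Let $\ff$ be a system of $n$ forms of degree $d\geq 2$ in $n$ variables, with nonempty projective zero scheme $X$.
Do\u{g}an, Tsigaridas and Zafeirakopoulos computed the multiplicity of the resultant hypersurface at $\ff$, guided by the question of how much of $X$ this number describes.
We show that the singularity itself, taken up to arbitrary formal changes of coordinates, determines the scheme $X$ completely.

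The reconstruction is explicit. A single blow-up of the reduced singular locus resolves the resultant hypersurface, and the special fiber ring of this blow-up at $\ff$ is the $n(d-1)$-th Veronese subring of $\CC[x_1,\dots,x_n]/(\ff)$.
The associated mixed multiplicities give every projective degree of $\ff$, through a polynomial identity whose constant term is the known multiplicity formula.
We also reconstruct zero schemes from mixed resultants and Chow forms of smooth projective varieties.
For Macaulay's resultant we prove a topological counterpart: the homeomorphism type of the singularity determines the homotopy type of $X$.

For tensors, it follows that the behavior of an eigenvalue under perturbation determines its projective eigenscheme, and that after adding one unused variable the singularity of the resultant is a complete invariant of a partially symmetric tensor.
\end{abstract}

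\tableofcontents

\section{Introduction}

Fix integers $n\geq2$ and $d\geq1$, and put
\[
R\coloneqq\CC[x_1,\dots,x_n],\qquad V\coloneqq R_d^n,\qquad N\coloneqq\dim V,\qquad \delta\coloneqq n(d-1).
\]
A system $\ff=(f_1,\dots,f_n)\in V$ generates an ideal $I_{\ff}\subset R$ and has a zero scheme $X_{\ff}\coloneqq\Proj(R/I_{\ff})$.
The systems with $X_{\ff}\neq\varnothing$ form an irreducible hypersurface $\cR\subset V$, whose equation is Macaulay's resultant $\Res$; see \cite{GKZ,Jou91}.

If $X_{\ff}$ is one reduced point, that point can be read off from the first derivatives of $\Res$ at $\ff$ \cite{GKZ}.
Every other point of $\cR$ is singular, and one would like to know what the resultant still says about $X_{\ff}$ there.
The invariant studied so far is the multiplicity $\mu(\ff)$ of $\cR$ at $\ff$.
For finite $X_{\ff}$, Roy \cite{Roy} and Ghidelli \cite{Ghi} proved that $\mu(\ff)\geq\deg X_{\ff}$.
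Do\u{g}an, Tsigaridas and Zafeirakopoulos asked how much of the geometry of $X_{\ff}$ is visible in $\mu(\ff)$ in general, and they found the following formula.

\begin{theorem}[{\cite[Theorem~1.4]{DTZ}}]\label{thm:DTZ}
Let $y_0,\dots,y_{n-1}$ be the projective degrees of the rational self-map of $\PP^{n-1}$ defined by $\ff\neq0$. Then
\[
\mu(\ff)=\sum_{\ell=0}^{n-1}d^{\,n-1-\ell}(d^\ell-y_\ell).
\]
\end{theorem}

One integer can retain only a small part of $X_{\ff}$.
For instance, if $q$ is any nonzero ternary cubic, the system $(q,0,0)$ has projective degrees $(1,0,0)$ and multiplicity $18$, whether $q$ defines an elliptic curve or a triple line.
We therefore pass from the multiplicity to the \emph{singularity} of $\cR$ at $\ff$, by which we mean the isomorphism class of the $\CC$-algebra
\[
\cO_{\ff}\coloneqq\widehat{\cO}_{\cR,\ff}=\CC[[\hh]]\big/\bigl(\Res(\ff+\hh)\bigr).
\]
Here the coordinates, the linear structure of $V$ and the interpretation of its points as polynomials are all forgotten.
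The question becomes: \emph{can $X_{\ff}$ be recovered from the singularity of the resultant at $\ff$?}
Two small cases suggest an answer.

\begin{example}[Linear systems]\label{ex:linear}
For $d=1$ the resultant is the determinant. At a matrix of corank $c$ it has multiplicity $c$, and $X_{\ff}\cong\PP^{c-1}$. So the multiplicity already determines the zero scheme.
\end{example}

\begin{example}[Binary quadrics]\label{ex:binary}
The system $(x^2-ay^2,\ bxy+cy^2)$ has resultant $c^2-ab^2$.
This surface is singular along the line $b=c=0$ and has multiplicity $2$ at each point of the line.
Blow the line up. The fiber over $(a,0,0)$ is $\{\gamma^2=a\beta^2\}\subset\PP^1$, which consists of two points if $a\neq0$ and is a double point if $a=0$.
In both cases it is isomorphic to the zero scheme of the system.
\end{example}

We prove that the procedure of Example~\ref{ex:binary} works for every nonlinear system, whatever the dimension and scheme structure of its zero locus.
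In view of Example~\ref{ex:linear}, \emph{we assume from now on that $d\geq2$}.

\subsection{Reconstruction via the singular locus}

Let $\ff\in\cR$, let $\fm\subset\cO_{\ff}$ be the maximal ideal, and let $J\subset\cO_{\ff}$ be the radical ideal of the singular locus of $\Spec\cO_{\ff}$.
Thus $J$ is the radical of the ideal of partial derivatives of $\Res$, and it is the unit ideal at a smooth point.
The \emph{special fiber ring}
\[
\cF(\ff)\coloneqq\bigoplus_{k\geq0}J^k/\fm J^k
\]
depends only on the abstract algebra $\cO_{\ff}$.
Let $\pi:\cI\to\cR$ be the projection from the incidence variety $\cI\coloneqq\{(\ff,p)\in V\times\PP^{n-1}\mid \ff(p)=0\}$, which is smooth.
Our main result is the following.

\begin{restatable}[Reconstruction theorem]{theorem}{reconstruction}\label{thm:main}
The morphism $\pi:\cI\to\cR$ is the blow-up of $\cR$ along its reduced singular locus.
For every $\ff\in\cR$ there is an isomorphism of graded $\CC$-algebras
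\[
\cF(\ff)\ \cong\ \bigoplus_{k\geq0}(R/I_{\ff})_{k\delta}.
\]
In particular, $X_{\ff}\cong\Proj\cF(\ff)$.
\end{restatable}

\begin{restatable}{corollary}{torelli}\label{cor:torelli}
Let $\ff,\bg\in\cR$.
\begin{enumerate}
\item If $\cO_{\ff}[[u_1,\dots,u_a]]\cong\cO_{\bg}[[u_1,\dots,u_a]]$ for some $a\geq0$, then there is an isomorphism of schemes $X_{\ff}\cong X_{\bg}$ that preserves $\cO(\delta)$.
\item The minimal number of generators of $J^k$ is $\dim(R/I_{\ff})_{k\delta}$. If $X_{\ff}$ is finite, this number equals $\deg X_{\ff}$ for every $k\geq1$.
\end{enumerate}
\end{restatable}

So the singularity knows the components of $X_{\ff}$ with their degrees and multiplicities, and also their intersections, the embedded components and all continuous moduli.
At $(q,0,0)$ with $q$ a smooth cubic, it knows the $j$-invariant.
The second assertion gives an exact count of zeros where the Roy--Ghidelli inequality gives a bound.
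For the system $(x^2,xy,y^2)$ on $\PP^2$ considered in \cite{DTZ}, the multiplicity is $4$, while $J$ has $3$ generators, in agreement with $\deg X_{\ff}=3$.

The idea that a singular hypersurface can remember an auxiliary scheme has well-known precedents in the theory of discriminants, notably in the work of Teissier \cite{Tei} and in Wirthm\"uller's theorem on isolated complete intersection singularities \cite{Wir}.
In the same spirit, the first assertion of Corollary~\ref{cor:torelli} is classical when both zero schemes are finite: $\pi$ is then locally the normalization, which is unique.
This argument breaks down in positive dimension, since the normalization has only one point for each connected component of $X_{\ff}$.
One has to single out $\cI$ among all resolutions of $\cR$.

We do so by observing that $\pi$ contracts no divisor and that the canonical bundle of $\cI$ is $\cO(\delta)$, which is ample because $d\geq2$.
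A morphism with these two properties is determined by its target; this is the principle behind the uniqueness of flips \cite[Lemma~6.2]{KM}.
Duality identifies the canonical module of the normalization with the conductor, as in the work of Wilson \cite{Wil} and Piene \cite{Pie}, and we show that the conductor is exactly $J$.
Its powers are then computed by Jouanolou's method of inertia forms \cite{Jou80,Jou91}.
For other results on the singularities of resultants, see \cite{Jou79,DC,ESV}.
The degree $\delta$ is the critical degree familiar from the theory of subresultants \cite{Cha,CD}.

\subsection{Projective degrees as local invariants}

Theorem~\ref{thm:DTZ} shows that one linear combination of the $y_\ell$ is an invariant of the singularity.
In fact each $y_\ell$ is.
Let $Z\to\Spec\cO_{\ff}$ be the blow-up of the ideal $\fm J$, and let $P\subset Z$ be its closed fiber, a projective scheme of dimension $N-2$.
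The \emph{mixed multiplicities} of $\fm$ and $J$ are the integers
\[
e_j(\ff)\coloneqq\int_P c_1(\fm\cO_Z)^{N-2-j}\,c_1(J\cO_Z)^j .
\]
They depend only on $\cO_{\ff}$, and $e_0(\ff)=\mu(\ff)$ by \cite[\S4.3]{Ful}.

\begin{restatable}[Mixed multiplicity formula]{theorem}{mixed}\label{thm:mixed}
For every nonzero $\ff\in\cR$,
\[
\sum_{j=0}^{n-1}e_j(\ff)\Bigl(\frac t\delta\Bigr)^{j}=\sum_{\ell=0}^{n-1}(d+t)^{n-1-\ell}(d^\ell-y_\ell).
\]
\end{restatable}

At $t=0$ this is Theorem~\ref{thm:DTZ}.
Expanding the left side in powers of $d+t$ recovers all the projective degrees.
For example, given $n$ and $d$, the singularity at $\ff$ decides whether $\ff$ defines a dominant map and whether it defines a Cremona transformation.

\subsection{General resultants and Chow forms}

The reconstruction of zero schemes is not special to projective space.
A \emph{resultant datum} consists of a smooth connected projective variety $Y$ of dimension $r\geq1$, a vector bundle $\cE$ on $Y$ of rank $s>r$, and a linear map $V\to H^0(Y,\cE)$ from a finite-dimensional vector space, such that $V\to H^0(\cE|_\Xi)$ is surjective for every subscheme $\Xi\subset Y$ of length two.
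We again write $X_{\ff}\subset Y$ for the zero scheme of $\ff\in V$, and $\cR\subset V$ for the reduced variety of those $\ff$ that have a zero.

\begin{restatable}{theorem}{general}\label{thm:general}
Consider two resultant data $(Y,\cE,V)$ and $(Y',\cE',V')$ for which $\omega_Y\otimes\det\cE$ and $\omega_{Y'}\otimes\det\cE'$ are ample.
If $\ff\in\cR$ and $\ff'\in\cR'$ satisfy $\widehat\cO_{\cR,\ff}\cong\widehat\cO_{\cR',\ff'}$, then $X_{\ff}\cong X_{\ff'}$.
\end{restatable}

Any $s>r$ very ample linear systems on $Y$ form a resultant datum, and for these the ampleness hypothesis is almost automatic.
Indeed, Ye and Zhang \cite{YZ} proved that $\omega_Y\otimes\det\mathcal G$ is nef for every ample bundle $\mathcal G$ of rank $r$, unless $(Y,\mathcal G)\cong(\PP^r,\cO(1)^r)$.
Hence the hypothesis fails only for $r+1$ linear forms on $\PP^r$, which is Example~\ref{ex:linear}.
Theorem~\ref{thm:general} thus covers unequal degrees, multihomogeneous systems of positive multidegrees, and overdetermined systems.
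Taking $\cE=\cO_Y(1)^{r+1}$ for a smooth nonlinear $Y\subset\PP^M$, we find that \emph{the singularity of the Chow hypersurface of $Y$ at a linear space $\Lambda$ determines the scheme $Y\cap\Lambda$}.

\subsection{Topological reconstruction}

We return to Macaulay's resultant and now forget the analytic structure as well.
A homeomorphism need not lift to a blow-up, so Theorem~\ref{thm:main} no longer applies.
Nevertheless, the topology of the zero set survives up to homotopy.

\begin{restatable}[Topological reconstruction]{theorem}{topological}\label{thm:top}
Let $\ff,\bg\in\cR$.
Suppose that the germs $(\cR,\ff)$ and $(\cR,\bg)$ are homeomorphic, or become so after taking the product with $(\CC^a,0)$.
Then $X_{\ff}$ and $X_{\bg}$ are homotopy equivalent.
\end{restatable}

The homeomorphism is not required to extend to the ambient space.
The proof shows that it lifts to $\cI$ away from the locus of nonisolated zeros, and that this locus has so large a codimension that removing it does not hide the homotopy type of a fiber.

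\subsection{Tensor eigenvalues and eigenschemes}

A tensor $\T\in\CC^n\otimes((\CC^n)^*)^{\otimes d}$ defines the system $\omega\mapsto\T(\omega^{\otimes d})$ in $V$.
Fix a tensor $\ft$ with $\Res(\ft)\neq0$.
Following Qi \cite{Qi} and Lim \cite{Lim}, in the notation of \cite{DTZ}, a number $\lambda$ is a \emph{$\ft$-eigenvalue} of $\T$ if $\Res(\T-\lambda\ft)=0$.
We call $X_{\T-\lambda\ft}$ its \emph{projective eigenscheme}. The geometric multiplicity is $\gm_{\T,\ft}(\lambda)=\dim X_{\T-\lambda\ft}+1$.

The conjectures of Hu and Ye \cite{HY} and of Canino, Flavi, Galuppi and Luan, proved in \cite[Theorem~1.7]{DTZ}, bound a weighted sum of the degrees of the components of the eigenscheme by the algebraic multiplicity.
The latter counts the eigenvalues into which $\lambda$ splits under a small perturbation.
If one also knows how those eigenvalues move, even up to an unknown reparametrization of the perturbations, one obtains the eigenscheme itself.

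\begin{restatable}{corollary}{eigen}\label{cor:eigen}
Let $\lambda$ and $\lambda'$ be $\ft$-eigenvalues of $\T$ and $\T'$.
Let $\varphi$ be a homeomorphism between neighborhoods of $\T$ and $\T'$ with $\varphi(\T)=\T'$.
Suppose that, for all $(\mathrm S,z)$ near $(\T,0)$, the number $\lambda+z$ is a $\ft$-eigenvalue of $\mathrm S$ if and only if $\lambda'+z$ is a $\ft$-eigenvalue of $\varphi(\mathrm S)$.
Then the two projective eigenschemes are homotopy equivalent, and $\gm_{\T,\ft}(\lambda)=\gm_{\T',\ft}(\lambda')$.
If $\varphi$ is biholomorphic, they are isomorphic as schemes.
\end{restatable}

In many cases the singularity determines the whole system, that is, the whole partially symmetric tensor.
Call $\ff,\bg\in V$ \emph{equivalent} if $\bg(x)=M_1\ff(M_2x)$ for some $M_1,M_2\in\mathrm{GL}_n$.
Write $\ff^+\coloneqq(f_1,\dots,f_n,0)$, regarded as a system in $n+1$ variables.

\begin{restatable}{theorem}{complete}\label{thm:complete}
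If $\ff\in V$ does not involve $x_n$ and $\bg\in\cR$, then $\cO_{\ff}\cong\cO_{\bg}$ if and only if $\ff$ and $\bg$ are equivalent.
Moreover, two arbitrary systems $\ff,\bg\in V$ are equivalent if and only if $\cO_{\ff^+}\cong\cO_{\bg^+}$.
\end{restatable}

The systems not involving $x_n$ form a space of dimension $\frac{n-1}{n+d-1}N$, and equivalence classes have dimension at most $2n^2$.
So for fixed $d$ and $n\to\infty$, the singularities of the single hypersurface $\cR\subset\CC^N$ have $(1-o(1))N$ moduli.

\begin{remark}\label{rem:limits}
In general the embedding $X_{\ff}\subset\PP^{n-1}$ cannot be recovered.
Three general cubics through three given points of $\PP^2$ have exactly these reduced points as their zero scheme.
As in the proof of Lemma~\ref{lem:nodes}, the singularity is then $u_1u_2u_3=0$, whether or not the points are collinear.
In particular, the singularity does not determine the span multiplicity of an eigenvalue.
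We also leave open whether $\mu(\ff)$ is determined by the homeomorphism type of the germ.
\end{remark}

\subsection{Organization of the paper}

Section~\ref{sec:prelim} contains the facts we need about incidence varieties, the Koszul complex of the universal system, and normalizations.
In Section~\ref{sec:analytic} we identify $J$ with the conductor and prove Theorems~\ref{thm:main}, \ref{thm:mixed} and~\ref{thm:general}.
Section~\ref{sec:top} bounds the locus of nonisolated zeros and proves Theorem~\ref{thm:top}.
The statements about tensors are proved in Section~\ref{sec:tensors}.

\section{Preliminaries}\label{sec:prelim}

All isomorphisms of rings and schemes are over $\CC$, and topological statements refer to the Euclidean topology.
Algebras of finite type over $\CC$ are excellent.
We use without further comment that radicals, singular loci, normalizations and conductors therefore commute with completion.

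\subsection{Incidence varieties}

In this subsection $(Y,\cE,V)$ is any resultant datum and $N=\dim V$.
Macaulay's resultant is the case $Y=\PP^{n-1}$, $\cE=\cO(d)^n$.

Let $\cI\subset V\times Y$ be the zero scheme of the tautological section of $\cE$.
It is a vector bundle of rank $N-s$ over $Y$, so it is smooth and irreducible of dimension $N+r-s$.
The projection $\pi:\cI\to\cR$ is projective and surjective, and its scheme-theoretic fiber over $\ff$ is $X_{\ff}$.
By adjunction,
\begin{equation}\label{eq:adjunction}
\omega_{\cI}\cong(\omega_Y\otimes\det\cE)|_{\cI},\qquad\text{which is }\cO_{\cI}(\delta)\text{ for Macaulay's resultant.}
\end{equation}
Let $A$ be the coordinate ring of $\cR$, let $\bar A$ be its integral closure, and put $\bar\cR\coloneqq\Spec\bar A$.
Then $\pi$ factors as
\[
\cI\xrightarrow{\ \sigma\ }\bar\cR\xrightarrow{\ \nu\ }\cR .
\]
We consider two closed subsets of $\cI$:
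\[
\cD\coloneqq\{(\ff,p)\mid T_pX_{\ff}\neq0\},\qquad
\cN\coloneqq\{(\ff,p)\mid p\text{ is not isolated in }X_{\ff}\}\subset\cD.
\]
Since $\ker \mathrm d\pi_{(\ff,p)}=T_pX_{\ff}$, the map $\cI\to V$ is an immersion outside $\cD$.
We write $\omega_{\bar A}$ for the canonical module of $\bar A$ and $\omega_{\bar A}^{[k]}$ for the double dual of its $k$-th tensor power.

\begin{lemma}\label{lem:small}
The set $\cD$ has codimension at least two in $\cI$.
The morphism $\sigma$ is birational, satisfies $\sigma^{-1}(\sigma(\cN))=\cN$, and restricts to an isomorphism $\cI\setminus\cN\to\bar\cR\setminus\sigma(\cN)$.
Moreover,
\[
\bigoplus_{k\geq0}\omega_{\bar A}^{[k]}\cong\bigoplus_{k\geq0}H^0(\cI,\omega_{\cI}^{\otimes k})
\]
as graded $\bar A$-algebras.
\end{lemma}

\begin{proof}
Each subscheme of length two imposes $2s$ independent conditions on $V$.
The nonreduced ones form a family of dimension $2r-1$, so
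\[
\dim\cD\leq N+2r-1-2s=\dim\cI-(s-r+1)\leq\dim\cI-2.
\]
Likewise, the triples $(\ff,p,q)$ with $p\neq q$ in $X_{\ff}$ form a variety of dimension $N+2r-2s<\dim\cI$.
Hence $\pi$ is generically injective, and $\sigma$ is birational.

By Zariski's main theorem, the fibers of $\sigma$ are connected, so they are the connected components of the schemes $X_{\ff}$, and $\sigma$ is an isomorphism over the points with finite fiber.
This gives the assertions about $\cN$.

The module $\omega_{\bar A}^{[k]}$ is reflexive and agrees with the $k$-th power of the canonical bundle on the smooth locus \cite[Proposition~5.75]{KM}.
Both $\cN$ and $\sigma(\cN)$ have codimension at least two.
So both sides of the last assertion are equal to $\bigoplus_k H^0(\cI\setminus\cN,\omega_{\cI}^{\otimes k})$.
\end{proof}

\subsection{The universal Koszul complex}

Now let $V=R_d^n$.
The two lemmas below belong to the classical theory of inertia forms \cite{Jou80,Jou91}; we include proofs because the precise degrees matter.

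Let $S\coloneqq\CC[V]$ and let $F_1,\dots,F_n\in S[x_1,\dots,x_n]$ be the universal forms of degree $d$.
We grade by the degree in $x$ and put $\fx\coloneqq(x_1,\dots,x_n)$.
With a second set of variables $x'$, choose $a_{ij}\in S[x,x']$, homogeneous of degree $d-1$ in $(x,x')$, such that
\[
F_i(x)-F_i(x')=\sum_{j=1}^n a_{ij}(x,x')(x_j-x_j').
\]
Set $D(x,x')\coloneqq\det(a_{ij})$ and $\Delta(x)\coloneqq D(0,x)$. Both have degree $\delta$.
Finally, put
\[
\widetilde B\coloneqq S[x]/(F_1,\dots,F_n),\qquad B\coloneqq\widetilde B/H^0_{\fx}(\widetilde B).
\]

\begin{lemma}\label{lem:koszul}
The ring $B$ is a domain with $B_0=A$ and $\Proj B=\cI$. Furthermore,
\begin{enumerate}
\item $B_k=H^0(\cI,\cO(k))$ for all $k\geq\delta$;
\item $B_k=\widetilde B_k$ for $k>\delta$, and $B_\delta=\widetilde B_\delta/S\Delta$.
\end{enumerate}
\end{lemma}

\begin{proof}
We have $\Proj\widetilde B=\cI$ and the exact sequence
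\[
0\to H^0_{\fx}(\widetilde B)\to\widetilde B\to\bigoplus_{k\in\mathbb Z}H^0(\cI,\cO(k))\to H^1_{\fx}(\widetilde B)\to0 .
\]
Since $\cI$ is integral, $B$ is a domain. Its degree zero part is the image of $S$ in $H^0(\cI,\cO)$, which is $A$.

The zero set of the $F_i$ in $V\times\CC^n$ is the union of $V\times\{0\}$ and the cone over $\cI$, so it has codimension $n$.
Hence the $F_i$ form a regular sequence, and their Koszul complex $K_\bullet$ resolves $\widetilde B$.
The module $K_j$ is a sum of copies of $S[x](-jd)$.
Its only nonzero local cohomology is $H^n_{\fx}(K_j)$, which lives in degrees at most $jd-n$.
It follows that $H^i_{\fx}(\widetilde B)\cong H_{n-i}\bigl(H^n_{\fx}(K_\bullet)\bigr)$ vanishes in degrees greater than $\delta-id$.
This proves the first assertion, and the second one for $k>\delta$.

It also shows that $H^0_{\fx}(\widetilde B)_\delta$ is the degree $\delta$ part of the annihilator of $\fx$ in $\widetilde B$.
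Now $F_i=\sum_ja_{ij}(0,x)x_j$ expresses one regular sequence in terms of another of the same length.
In this situation $(F_1,\dots,F_n):\fx$ is generated by the $F_i$ and the determinant $\Delta$ of the transition matrix \cite[Corollary~2.3.10]{BH}.
Therefore $H^0_{\fx}(\widetilde B)_\delta=S\Delta$.
\end{proof}

\begin{lemma}\label{lem:sylvester}
If $\ff\in\cR$, then the specialization $\Delta_{\ff}$ of $\Delta$ at $\ff$ lies in $I_{\ff}$.
\end{lemma}

\begin{proof}
Put $Q\coloneqq R/I_{\ff}$ and regard the specialization $D_{\ff}$ as an element of $Q\otimes Q$.
By Cramer's rule it is annihilated by every $x_j-x_j'$. Hence
\begin{equation}\label{eq:bezoutian}
g(x)D_{\ff}=g(x')D_{\ff}\qquad\text{for all }g\in Q.
\end{equation}
Suppose that $\Delta_{\ff}\notin I_{\ff}$.
Choose a linear form $\theta:Q\to\CC$ that vanishes outside degree $\delta$ and has $\theta(\Delta_{\ff})=1$.
The part of $D_{\ff}$ of degree $\delta$ in $x'$ is $\Delta_{\ff}(x')$, so $(\mathrm{id}\otimes\theta)(D_{\ff})=1$.
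Apply $\mathrm{id}\otimes\theta$ to \eqref{eq:bezoutian} with $g$ homogeneous of degree greater than $\delta$.
The left side gives $g$ and the right side gives $0$.
Thus $Q$ vanishes in large degrees, which contradicts $X_{\ff}\neq\varnothing$.
\end{proof}

\subsection{Topology of the normalization}

A \emph{manifold point} of a topological space is a point with an open neighborhood homeomorphic to a Euclidean space.
The following topological invariance of normalization is well known.

\begin{lemma}\label{lem:lift}
A homeomorphism $\varphi:M\to M'$ of reduced, pure-dimensional complex spaces lifts to a homeomorphism of their normalizations.
\end{lemma}

\begin{proof}
Let $\nu:\bar M\to M$ and $\nu':\bar M'\to M'$ be the normalizations, and let $M^\circ$ be the open set of manifold points of $M$. It contains the smooth locus.
The singular locus has real codimension at least two, so it does not disconnect any connected open subset of $M^\circ$.
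Hence $M$ is locally irreducible along $M^\circ$, and $\nu$ is a homeomorphism over $M^\circ$.
The same holds for $M'$, so $\varphi$ lifts to a map $\psi:\nu^{-1}(M^\circ)\to\bar M'$.

Let $z\in\bar M$, and choose arbitrarily small disjoint open neighborhoods of the finitely many points of $\bar M'$ above $\varphi(\nu(z))$.
Since $\nu'$ is proper, there is a connected open neighborhood $U$ of $z$ such that $\psi$ maps $U\cap\nu^{-1}(M^\circ)$ into their union.
As $\bar M$ is normal, $U\setminus\nu^{-1}(\Sing M)$ is connected and dense in $U$.
So $U\cap\nu^{-1}(M^\circ)$ is connected, and its image lies in just one of the chosen neighborhoods.
Thus $\psi$ has a limit at every $z$ and extends continuously to $\bar M$.
The same construction for $\varphi^{-1}$ gives the inverse.
\end{proof}

\section{Analytic type of the resultant}\label{sec:analytic}

\subsection{Blowing up the singular locus}

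We prove Theorem~\ref{thm:main} by studying the conductor
\[
\fc\coloneqq\{a\in A\mid a\bar A\subset A\}.
\]
We first show that it is a radical ideal and that it is isomorphic to $B_\delta$ as a module.
This computes its Rees algebra. That it cuts out the entire singular locus will follow at the end.

\begin{lemma}\label{lem:nodes}
Outside a closed subset of codimension at least two in $\cR$, every point of $\cR$ is smooth or has an analytic local equation $u_1u_2=0$.
\end{lemma}

\begin{proof}
Since $d\geq2$, any three distinct points of $\PP^{n-1}$ impose independent conditions on $R_d$.
So the systems with at least three distinct zeros form a set of dimension at most $N+3(n-1)-3n=N-3$.
Remove its closure from $\cR$, together with $\pi(\cD)$, which also has dimension at most $N-3$ by Lemma~\ref{lem:small}.

Each remaining $\ff$ has one or two zeros $p$, and $\cI\to V$ is an immersion at the corresponding points.
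As $\pi$ is proper, the germ $(\cR,\ff)$ is the union of the resulting smooth branches.
The branch belonging to $p$ has tangent hyperplane $\{\hh\in V\mid\hh(p)\in\operatorname{im}\mathrm d\ff_p\}$.
The values of $\hh$ at two distinct points can be prescribed independently, so two such hyperplanes are different.
\end{proof}

\begin{lemma}\label{lem:conductor}
The ideal $\fc$ is radical, and there is an isomorphism of graded $A$-algebras
\begin{equation}\label{eq:rees}
\bigoplus_{k\geq0}\fc^k\cong\bigoplus_{k\geq0}B_{k\delta}.
\end{equation}
\end{lemma}

\begin{proof}
The conductor of $u_1u_2=0$ is the radical ideal $(u_1,u_2)$.
By Lemma~\ref{lem:nodes}, $\fc_{\fp}$ is therefore radical for every prime $\fp\subset A$ of height one.
The hypersurface ring $A$ is a Cohen--Macaulay domain, so it is the intersection of its localizations at these primes.
Hence an element $a\in A$ with $a\bar A\subset A_{\fp}$ for all such $\fp$ lies in $\fc$. In other words,
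\[
\fc=\bigcap_{\operatorname{ht}\fp=1}(\fc_{\fp}\cap A),
\]
and $\fc$ is radical.

Since $A$ is a hypersurface ring, $\omega_A\cong A$.
Duality for the finite map $\nu$ \cite[Proposition~5.68]{KM}, Lemma~\ref{lem:small}, \eqref{eq:adjunction} and Lemma~\ref{lem:koszul} give isomorphisms of $A$-modules
\[
\fc\cong\Hom_A(\bar A,A)\cong\omega_{\bar A}\cong H^0(\cI,\omega_{\cI})\cong H^0(\cI,\cO(\delta))=B_\delta .
\]
The right side of \eqref{eq:rees} is generated over $A$ by $B_\delta$.
We therefore obtain a surjection of graded algebras $\Sym_A(\fc)\to\bigoplus_kB_{k\delta}$.
The module $\Sym^k_A(\fc)$ has rank one, and $B_{k\delta}$ is nonzero and torsion-free because $B$ is a domain.
So the kernel is exactly the $A$-torsion.
The quotient of $\Sym_A(\fc)$ by its torsion is the left side of \eqref{eq:rees}.
\end{proof}

\reconstruction*
\begin{proof}
Taking $\Proj$ in \eqref{eq:rees} shows that $\pi$ is the blow-up of $\fc$ and that
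\begin{equation}\label{eq:tautological}
\fc\,\cO_{\cI}\cong\cO_{\cI}(\delta).
\end{equation}
Outside the zero set of $\fc$ this blow-up is an isomorphism, so $\cR$ is smooth there, because $\cI$ is.
Conversely, a smooth point is normal and does not lie in the zero set of $\fc$.
Since $\fc$ is radical, it is the ideal of the reduced singular locus.
This proves the first assertion and shows that $J=\fc\,\cO_{\ff}$.

Let $\CC(\ff)$ be the residue field of $A$ at $\ff$. By \eqref{eq:rees},
\[
\cF(\ff)=\bigoplus_{k\geq0}\fc^k\otimes_A\CC(\ff)\cong\bigoplus_{k\geq0}B_{k\delta}\otimes_S\CC(\ff).
\]
There is a surjection of graded algebras $R/I_{\ff}=\widetilde B\otimes_S\CC(\ff)\to B\otimes_S\CC(\ff)$.
In degree $0$ both sides are $\CC$.
By Lemma~\ref{lem:koszul}, the map is bijective in degrees greater than $\delta$, and its kernel in degree $\delta$ is spanned by the class of $\Delta_{\ff}$.
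This class is zero by Lemma~\ref{lem:sylvester}.
Hence the map is bijective in every degree divisible by $\delta$.
\end{proof}

\torelli*
\begin{proof}
The radical ideal of the singular locus of $\cO_{\ff}[[u_1,\dots,u_a]]$ is the extension of $J$.
By flatness, its special fiber ring is again $\cF(\ff)$.
So the hypothesis gives $\cF(\ff)\cong\cF(\bg)$ as graded algebras, and the first assertion follows by taking $\Proj$.

The formula for the number of generators follows from Nakayama's lemma.
If $X_{\ff}$ is finite, then $\pi$ is finite over a neighborhood of $\ff$, so $\pi_*$ commutes with restriction to the fiber.
Lemma~\ref{lem:koszul} then gives $B_{k\delta}\otimes_S\CC(\ff)=H^0(X_{\ff},\cO(k\delta))$ for $k\geq1$, and this space has dimension $\deg X_{\ff}$.
\end{proof}

\subsection{Mixed multiplicities}

Let $\ff\neq0$, and let $\Gamma\subset\PP^{n-1}\times\PP^{n-1}$ be the closure of the graph of the rational map defined by $\ff$.
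If $\alpha$ and $\beta$ are the hyperplane classes of the two factors, the projective degrees are
\[
y_\ell=\int_\Gamma\alpha^{n-1-\ell}\beta^\ell .
\]
As in \cite{DTZ}, we project away from $\ff$ and write a local number as the difference of a total degree and a residual term on $\Gamma$.

\mixed*
\begin{proof}
Embed $V$ in $\PP(\CC\oplus V)$ by $\ff+\hh\mapsto[1:\hh]$, and let $\zeta$ be the hyperplane class of this space.
The closure of $\cI$ is
\[
\bar\cI=\{([u:\hh],p)\mid u\ff(p)+\hh(p)=0\}\subset\PP(\CC\oplus V)\times\PP^{n-1}.
\]
It is a projective bundle over $\PP^{n-1}$, of dimension $N-1$ and class $(d\alpha+\zeta)^n$.
Let $\bar Z$ be its blow-up along the subscheme $\hh=0$, which is the fiber $X_{\ff}$ of $\pi$.

Blowing up $\fm J$ amounts to blowing up $J$ and then the pullback of $\fm$.
By Theorem~\ref{thm:main} and flat base change, the exceptional divisor of $\bar Z$ is therefore $P$.
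The projection $[u:\hh]\mapsto[\hh]$ becomes a morphism $\bar Z\to\PP(V)$, and the hyperplane class $\xi$ of $\PP(V)$ pulls back to $\zeta-[P]$.
On $P$ we have $\zeta=0$ and $c_1(\fm\cO_Z)=\xi$, while $c_1(J\cO_Z)=\delta\alpha$ by \eqref{eq:tautological}.
In particular $\zeta\xi=\zeta^2$ on $\bar Z$, and
\begin{equation}\label{eq:difference}
\frac{e_j(\ff)}{\delta^j}=\int_{\bar Z}(\zeta-\xi)\,\alpha^j\xi^{N-2-j}
=\int_{\bar Z}\alpha^j\zeta^{N-1-j}-\int_{\bar Z}\alpha^j\xi^{N-1-j}.
\end{equation}
From the class of $\bar\cI$, the first term on the right is
\begin{equation}\label{eq:first}
\binom n{j+1}d^{\,n-1-j}=\sum_{\ell=0}^{n-1}\binom{n-1-\ell}{j}d^{\,n-1-\ell-j}\,d^\ell .
\end{equation}

We turn to the second term.
Where $\ff(p)\neq0$, the scalar $u$ is determined by $\hh$ and $p$.
So $\bar Z$ maps birationally onto the closure of
\[
\{([\hh],p)\mid \ff(p)\neq0,\ \hh(p)\in\CC\ff(p)\}\subset\PP(V)\times\PP^{n-1}.
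\]
Let $\cQ\coloneqq\cO^n/\cO(-\beta)$ be the tautological quotient bundle from the second factor of $\Gamma$.
Evaluation gives a surjection $V\otimes\cO_\Gamma\to\cQ\otimes\cO(d\alpha)$.
The projectivization of its kernel is
\[
W=\{([\hh],p,q)\in\PP(V)\times\Gamma\mid\hh(p)\text{ lies on the line }q\},
\]
and $W$ maps birationally onto the same closure.
Since $c_\ell(\cQ)=\beta^\ell$, the class of $W$ in $\PP(V)\times\Gamma$ is
\[
c_{n-1}\bigl(\cQ\otimes\cO(d\alpha+\xi)\bigr)=\sum_{\ell=0}^{n-1}\beta^\ell(d\alpha+\xi)^{n-1-\ell}.
\]
By the projection formula,
\begin{equation}\label{eq:second}
\int_{\bar Z}\alpha^j\xi^{N-1-j}=\int_W\alpha^j\xi^{N-1-j}=\sum_{\ell=0}^{n-1}\binom{n-1-\ell}{j}d^{\,n-1-\ell-j}\,y_\ell .
\end{equation}
Insert \eqref{eq:first} and \eqref{eq:second} into \eqref{eq:difference}, multiply by $t^j$, and sum over $j$.
\end{proof}

\subsection{General resultants}

For an arbitrary resultant datum, $\cR$ need not be a hypersurface.
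We use the canonical module of the normalization in place of the conductor.

\general*
\begin{proof}
We construct $X_{\ff}$ from $\widehat A\coloneqq\widehat\cO_{\cR,\ff}$ alone.
The variety $\cI$ is closed in $V\times Y$, so $\omega_{\cI}$ is ample by \eqref{eq:adjunction}.
Since $\cI$ is proper over $\Spec A$, Lemma~\ref{lem:small} yields
\[
\cI\cong\Proj\bigoplus_{k\geq0}H^0(\cI,\omega_{\cI}^{\otimes k})\cong\Proj\bigoplus_{k\geq0}\omega_{\bar A}^{[k]} .
\]

The normalization of $\widehat A$ is $\bar A\otimes_A\widehat A$, the product of the completions of $\bar A$ at the points above $\ff$.
The module $\Omega\coloneqq\omega_{\bar A}\otimes_A\widehat A$ restricts to a canonical module on each factor.
The canonical module of a complete local ring is the Matlis dual of its top local cohomology, so $\Omega$ is determined up to isomorphism by $\widehat A$.
Double duals commute with flat base change. Hence
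\[
\cI\times_{\cR}\Spec\widehat A\ \cong\ \Proj\bigoplus_{k\geq0}\Omega^{[k]}
\]
is determined by $\widehat A$, as a scheme over $\widehat A$.
Its closed fiber is $X_{\ff}$.
\end{proof}

\section{Topological type of the resultant}\label{sec:top}

In this section $V=R_d^n$ again.
Two facts about the locus $\cN$ of nonisolated zeros lead to Theorem~\ref{thm:top}.
The first is that its image in the normalization can be recognized topologically.

\begin{lemma}\label{lem:manifold}
The set of manifold points of $\bar\cR$ is $\bar\cR\setminus\sigma(\cN)$.
\end{lemma}

\begin{proof}
The points outside $\sigma(\cN)$ are smooth by Lemma~\ref{lem:small}.
Suppose that some $z\in\sigma(\cN)$ has an open neighborhood $U$ homeomorphic to $\mathbb R^{2N-2}$.
We use rational cohomology.
The set $U\cap\sigma(\cN)$ is closed in $U$ and has real codimension at least four, so Alexander duality gives $H^i(U,U\setminus\sigma(\cN))=0$ for $i\leq3$.
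The same applies to $\cN$ in the manifold $\sigma^{-1}(U)$. Consequently
\[
H^2(\sigma^{-1}(U))\cong H^2(\sigma^{-1}(U)\setminus\cN)\cong H^2(U\setminus\sigma(\cN))\cong H^2(U)=0 .
\]
But $\sigma^{-1}(z)$ contains a projective curve, and the hyperplane class of $\PP^{n-1}$ has positive degree on it. This is a contradiction.
\end{proof}

The second fact is a codimension bound.
Its proof adapts the method of Tseng \cite{Tse}, who stratifies systems with excess zeros by the linear span of an excess component.

\begin{lemma}\label{lem:codim}
The codimension of $\cN$ in $\cI$ is at least $\delta+2\geq n+2$.
\end{lemma}

\begin{proof}
Fix $p\in\PP^{n-1}$, and let $V_p$ and $\cN_p$ be the fibers of $\cI$ and $\cN$ over $p$.
It suffices to bound the codimension of $\cN_p$ in $V_p$.
Let $\ff$ be a geometric generic point of a component of $\cN_p$, with coefficients in an algebraically closed field $K\supset\CC$.
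The dimension of the component is the transcendence degree of these coefficients over $\CC$.

The scheme $X_{\ff}\subset\PP^{n-1}_K$ contains an irreducible curve through $p$.
Let $\Lambda$ be its linear span and $b\coloneqq\dim\Lambda$, so that $1\leq b\leq n-1$.
Since $p\in\Lambda$, the space $\Lambda$ is defined over an algebraically closed subfield $K_0\subset K$ of transcendence degree at most $b(n-1-b)$ over $\CC$.
Let $K_i$ be the algebraic closure of the field generated over $K_0$ by the coefficients of $f_1,\dots,f_i$.

Let $m_i$ be the largest dimension of an irreducible subvariety of $\Lambda\cap\cZ_{\PP}(f_1,\dots,f_i)$ that spans $\Lambda$, where $\cZ_{\PP}$ denotes the projective zero set.
Then $b=m_0\geq m_1\geq\dots\geq m_n\geq1$, so $m_i=m_{i-1}$ for at least $n-b+1$ indices $i$.
Fix such an index, and let $C$ be a subvariety attaining $m_i$.
By maximality of $m_{i-1}$, the variety $C$ is an irreducible component of $\Lambda\cap\cZ_{\PP}(f_1,\dots,f_{i-1})$.
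In particular it is defined over $K_{i-1}$.

By Hopf's lemma, nonzero finite-dimensional subspaces $L,L'$ of a domain over an algebraically closed field satisfy $\dim(LL')\geq\dim L+\dim L'-1$.
The homogeneous coordinate ring of $C$ has dimension $b+1$ in degree one, and hence dimension at least $bd+1$ in degree $d$.
So vanishing on $C$ imposes at least $bd$ independent $K_{i-1}$-linear conditions on the forms of degree $d$ that vanish at $p$.
As $f_i$ satisfies these conditions, the transcendence degree of $K_i$ over $K_{i-1}$ is at most $(\dim R_d-1)-bd$.

For the remaining indices this transcendence degree is at most $\dim R_d-1$.
Adding up, we see that the component has codimension at least
\[
(n-b+1)bd-b(n-1-b)=b(n-b)(d-1)+b(d+1)\geq(n-1)(d-1)+d+1=\delta+2 .\qedhere
\]
\end{proof}

\topological*
\begin{proof}
Lemmas~\ref{lem:manifold} and~\ref{lem:codim} and their proofs are unaffected if $\cI$, $\cN$, $\bar\cR$ and $\cR$ are replaced by their products with $\CC^a$, and so is the argument below. We omit this factor from the notation.

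Let $\varphi:(\cR,\ff)\to(\cR,\bg)$ be a homeomorphism of germs.
By Lemma~\ref{lem:lift} it lifts to the normalizations, and the lift preserves manifold points.
By Lemmas~\ref{lem:small} and~\ref{lem:manifold}, we obtain homeomorphisms
\begin{equation}\label{eq:lifted}
\pi^{-1}(U)\setminus\cN\ \cong\ \pi^{-1}(\varphi(U))\setminus\cN
\end{equation}
for all small open neighborhoods $U$ of $\ff$, compatible with inclusions.

Let $\mathcal H$ be the homotopy category of finite simplicial complexes of dimension at most $2n-2$, and write $[K,M]$ for the set of free homotopy classes of maps $K\to M$.
By Lemma~\ref{lem:codim}, $\cN$ is a closed union of finitely many submanifolds of real codimension at least $2n+4$ in the manifold $\cI$.
By general position, maps from $K\in\mathcal H$ to $\pi^{-1}(U)$ can be pushed off $\cN$, and so can homotopies between such maps, relative to their ends.
Thus the inclusion induces a bijection
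\[
[K,\pi^{-1}(U)\setminus\cN]\xrightarrow{\ \sim\ }[K,\pi^{-1}(U)].
\]

Since $\pi$ is proper, the sets $\pi^{-1}(U)$ form a neighborhood basis of $X_{\ff}$ in $\cI$.
The pair $(\cI,X_{\ff})$ can be triangulated, so $X_{\ff}$ also has a basis of neighborhoods that deformation retract onto it.
We get bijections, natural in $K\in\mathcal H$,
\[
[K,X_{\ff}]\ \cong\ \varprojlim_U\,[K,\pi^{-1}(U)]\ \cong\ \varprojlim_U\,[K,\pi^{-1}(U)\setminus\cN].
\]
The same holds for $\bg$.
By \eqref{eq:lifted}, the functors $[-,X_{\ff}]$ and $[-,X_{\bg}]$ on $\mathcal H$ are isomorphic.
Both $X_{\ff}$ and $X_{\bg}$ are objects of $\mathcal H$, being algebraic subsets of $\PP^{n-1}$.
By Yoneda's lemma they are homotopy equivalent.
\end{proof}

\section{Applications to tensor eigenvalues}\label{sec:tensors}

We first apply the two reconstruction theorems to the hypersurface of pairs consisting of a tensor and one of its eigenvalues.

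\eigen*
\begin{proof}
Let $\Sigma\coloneqq\{(\mathrm S,s)\mid\Res(\mathrm S-s\ft)=0\}$.
The map sending $(\mathrm S,s)$ to the system defined by $\mathrm S-s\ft$ is a linear surjection onto $V$, and $\Sigma$ is the preimage of $\cR$.
Hence $\Sigma\cong\cR\times\CC^a$ for some $a$.
By hypothesis,
\[
(\mathrm S,s)\mapsto(\varphi(\mathrm S),\,s-\lambda+\lambda')
\]
maps the germ of $\Sigma$ at $(\T,\lambda)$ homeomorphically onto its germ at $(\T',\lambda')$.
Theorem~\ref{thm:top} shows that the projective eigenschemes are homotopy equivalent.
The top nonzero rational cohomology of a projective scheme lies in degree twice its dimension, so the geometric multiplicities agree.
If $\varphi$ is biholomorphic, the two reduced germs have isomorphic completed local rings, and Corollary~\ref{cor:torelli} applies.
\end{proof}

Finally, when the zero scheme is a cone, the system can be read off at its vertex.

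\complete*
\begin{proof}
The group $\mathrm{GL}_n\times\mathrm{GL}_n$ acts linearly on $V$ and preserves $\cR$.
So equivalent systems have isomorphic singularities. Also, if $\ff$ and $\bg$ are equivalent, then so are $\ff^+$ and $\bg^+$.

Suppose that $\ff$ does not involve $x_n$ and that $\cO_{\ff}\cong\cO_{\bg}$.
Corollary~\ref{cor:torelli} gives an isomorphism $X_{\ff}\cong X_{\bg}$.
It takes $v\coloneqq[0:\dots:0:1]\in X_{\ff}$ to some point $w$, and after a linear change of variables in $\bg$ we may assume that $w=v$.
Put $R'\coloneqq\CC[x_1,\dots,x_{n-1}]$.
The associated graded ring of $\cO_{X_{\ff},v}$ is $R'/(\ff)$, which agrees with $R'$ in degrees less than $d$.
The associated graded ring of $\cO_{X_{\bg},v}$ is a quotient of $R'$ isomorphic to it.
Therefore every polynomial $g_i(x_1,\dots,x_{n-1},1)$ vanishes to order at least $d$ at the origin, which means that $g_i\in R'_d$.

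We now have an isomorphism of graded algebras $R'/(\ff)\cong R'/(\bg)$.
Since $d\geq2$, it is induced by a linear automorphism of $R'$, which carries the span of the $f_i$ onto the span of the $g_i$.
Two $n$-tuples with the same span differ by an element of $\mathrm{GL}_n$.
This proves the first assertion.

For the second, apply this argument to $\ff^+$ and $\bg^+$.
It shows that the forms of $\bg^+$ vanish to order at least $d$ at $w$.
So the lines $v$ and $w$ both lie in the linear subspace
\[
L\coloneqq\{z\in\CC^{n+1}\mid\bg^+(x+tz)=\bg^+(x)\text{ for all }x\text{ and }t\}.
\]
Choose a linear automorphism of $\CC^{n+1}$ that preserves $L$, induces the identity on $\CC^{n+1}/L$, and takes $w$ to $v$.
It leaves $\bg^+$ unchanged.
We may therefore arrange $w=v$ without altering $\bg^+$.
The preceding paragraph then gives a linear automorphism of $R$ carrying the span of $f_1,\dots,f_n$ onto the span of $g_1,\dots,g_n$, so $\ff$ and $\bg$ are equivalent.
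\end{proof}

\begin{thebibliography}{DTZ26}
\small

\bibitem[BH98]{BH}
W.~Bruns and J.~Herzog, \emph{Cohen--Macaulay rings}, revised ed., Cambridge University Press, 1998.

\bibitem[CD21]{CD}
D.~A. Cox and C.~D'Andrea, \emph{Subresultants and the Shape Lemma}, arXiv:2112.10306.

\bibitem[Cha95]{Cha}
M.~Chardin, \emph{Multivariate subresultants}, J. Pure Appl. Algebra \textbf{101} (1995), 129--138.

\bibitem[DC07]{DC}
C.~D'Andrea and J.~Chipalkatti, \emph{On the Jacobian ideal of the binary discriminant}, with an appendix by A.~Abdesselam, Collect. Math. \textbf{58} (2007), 155--180.

\bibitem[DTZ26]{DTZ}
M.~L. Do\u{g}an, E.~Tsigaridas and Z.~Zafeirakopoulos, \emph{Resultant multiplicity via projective degrees and applications to tensor eigenvalues}, arXiv:2609.01268.

\bibitem[ESV23]{ESV}
A.~Esterov, E.~Statnik and A.~Voorhaar, \emph{Sparse curve singularities, singular loci of resultants, and Vandermonde matrices}, arXiv:2301.07001.

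\bibitem[Ful98]{Ful}
W.~Fulton, \emph{Intersection theory}, 2nd ed., Springer, 1998.

\bibitem[Ghi19]{Ghi}
L.~Ghidelli, \emph{Multigraded Koszul complexes, filter-regular sequences and lower bounds for the multiplicity of the resultant}, preprint, 2019.

\bibitem[GKZ94]{GKZ}
I.~M. Gelfand, M.~M. Kapranov and A.~V. Zelevinsky, \emph{Discriminants, resultants, and multidimensional determinants}, Birkh\"auser, 1994.

\bibitem[HY16]{HY}
S.~Hu and K.~Ye, \emph{Multiplicities of tensor eigenvalues}, Commun. Math. Sci. \textbf{14} (2016), 1049--1071.

\bibitem[Jou79]{Jou79}
J.-P. Jouanolou, \emph{Singularit\'es rationnelles du r\'esultant}, in Algebraic geometry (Copenhagen, 1978), Lecture Notes in Math. 732, Springer, 1979.

\bibitem[Jou80]{Jou80}
J.-P. Jouanolou, \emph{Id\'eaux r\'esultants}, Adv. Math. \textbf{37} (1980), 212--238.

\bibitem[Jou91]{Jou91}
J.-P. Jouanolou, \emph{Le formalisme du r\'esultant}, Adv. Math. \textbf{90} (1991), 117--263.

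\bibitem[KM98]{KM}
J.~Koll\'ar and S.~Mori, \emph{Birational geometry of algebraic varieties}, Cambridge University Press, 1998.

\bibitem[Lim05]{Lim}
L.-H. Lim, \emph{Singular values and eigenvalues of tensors: a variational approach}, Proc. IEEE CAMSAP (2005), 129--132.

\bibitem[Pie79]{Pie}
R.~Piene, \emph{Ideals associated to a desingularization}, in Algebraic geometry (Copenhagen, 1978), Lecture Notes in Math. 732, Springer, 1979.

\bibitem[Qi05]{Qi}
L.~Qi, \emph{Eigenvalues of a real supersymmetric tensor}, J. Symbolic Comput. \textbf{40} (2005), 1302--1324.

\bibitem[Roy13]{Roy}
D.~Roy, \emph{A small value estimate for $\mathbb G_a\times\mathbb G_m$}, Mathematika \textbf{59} (2013), 333--363.

\bibitem[Tei77]{Tei}
B.~Teissier, \emph{The hunting of invariants in the geometry of discriminants}, in Real and complex singularities (Oslo, 1976), Sijthoff and Noordhoff, 1977.

\bibitem[Tse17]{Tse}
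D.~Tseng, \emph{Collections of hypersurfaces containing a curve}, arXiv:1702.06517.

\bibitem[Wil78]{Wil}
P.~M.~H. Wilson, \emph{On blowing up conductor ideals}, Math. Proc. Cambridge Philos. Soc. \textbf{83} (1978), 445--450.

\bibitem[Wir80]{Wir}
K.~Wirthm\"uller, \emph{Singularities determined by their discriminant}, Math. Ann. \textbf{252} (1980), 237--245.

\bibitem[YZ90]{YZ}
Y.-G. Ye and Q.~Zhang, \emph{On ample vector bundles whose adjunction bundles are not numerically effective}, Duke Math. J. \textbf{60} (1990), 671--687.

\end{thebibliography}

\end{document}
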